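\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\title{How many random edges make a given graph Hamiltonian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any graph or digraph on $n$ vertices. We locate the threshold at which a binomial random perturbation makes $H$ Hamiltonian, up to a factor $1+o(1)$ and an additive term $O(1/n)$. It equals $\log(1/q_H)/n$, where $q_H$ is the density at which a random set of forbidden endpoints starts to rule out all path covers of $H$. In particular, for every $H$, a threshold of order $\omega(1/n)$ is sharp.

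We also determine the threshold for the (di)graphs of minimum (semi)degree $d$ which are $h$ edges away from being Hamiltonian, for all $d$ and $h$. This proves a conjecture of Espuny D\'iaz and Razafindravola on randomly perturbed digraphs. For digraphs of minimum semidegree $d$, we obtain the sharp threshold whenever $n/2-d$ tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{randomly perturbed graph} is formed by adding random edges to a fixed graph, called the \emph{host}. The model was introduced by Bohman, Frieze and Martin~\cite{BFM}, who proved that a linear number of random edges makes any host of linear minimum degree Hamiltonian. Most later results also fix a minimum degree and describe the worst host with that degree. The question behind them is how much randomness a \emph{given} host needs, and this is the question we address.

We treat graphs and digraphs together. A host $H$ is a graph or a digraph on a set $V$ of $n$ vertices, and $\delta(H)$ is its minimum degree or minimum semidegree (the least of all in- and outdegrees). Accordingly, $R(n,p)$ denotes the binomial random graph $G(n,p)$ or the binomial random digraph $D(n,p)$ on $V$. Paths and cycles in digraphs are always directed. We write \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''.

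\begin{definition}
Let $\cH=\cH(n)$ be a class of hosts. A function $p^*=p^*(n)$ is a \emph{threshold} for $\cH$ if
\begin{enumerate}[label=$(\arabic*)$,start=0]
\item for some choice of $H\in\cH$, a.a.s.\ $H\cup R(n,p)$ is not Hamiltonian whenever $p=o(p^*)$, and
\item for every choice of $H\in\cH$, a.a.s.\ $H\cup R(n,p)$ is Hamiltonian whenever $p=\omega(p^*)$.
\end{enumerate}
It is a \emph{sharp threshold} if, for each fixed $\eps>0$, the two statements hold with $p\le(1-\eps)p^*$ and $p\ge(1+\eps)p^*$, respectively.
\end{definition}

The class may consist of a single host. For the class of all hosts with $\delta(H)\ge d$, one obtains the \emph{$d$-thresholds} of Espuny D\'iaz and Razafindravola~\cite{EDR}.

\subsection{Arbitrary hosts}

For the empty host, the sharp threshold is $\log n/n$, by the work of P\'osa~\cite{Posa} and Korshunov~\cite{Kor} for graphs and of McDiarmid~\cite{McD} for digraphs. The obstruction is a vertex which receives no random edge. A general host can rescue some such vertices, provided that it can route paths through all of them at once. Our main result says that, above the scale $1/n$, nothing else matters.

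A \emph{path cover} of $H$ is a collection of vertex-disjoint paths of $H$ which cover $V$. Paths with a single vertex are allowed and are called \emph{trivial}. We call the first vertex of a path its \emph{start} and the last one its \emph{end}. In a digraph, each vertex $v$ has two \emph{slots} $v^{\rm out}$ and $v^{\rm in}$. In a graph, it has a single slot $v^{\rm out}=v^{\rm in}=v$. A path cover \emph{uses} the slot $v^{\rm out}$ of each end $v$ and the slot $v^{\rm in}$ of each start $v$. It \emph{avoids} a set $Z$ of slots if it uses none of them.

\begin{definition}
Let $H$ be a non-Hamiltonian host, and let $Z$ contain each slot independently with probability $q$. We write $\pi_H(q)$ for the probability that some path cover of $H$ avoids~$Z$, and $q_H$ for the solution of $\pi_H(q)=1/2$.
\end{definition}

The polynomial $\pi_H$ decreases from $1$ to $0$ on $[0,1]$, so $q_H$ is well defined. No random edges are involved in its definition.

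\begin{theorem}\label{thm:main}
Fix $\eps>0$, and let $H$ be any non-Hamiltonian graph or digraph on $n$ vertices.
\begin{enumerate}[label=$(\arabic*)$,start=0]
\item If $q_H=o(1)$ and $np\le(1-\eps)\log(1/q_H)$, then a.a.s.\ $H\cup R(n,p)$ is not Hamiltonian.
\item If $np\ge(1+\eps)\log(1/q_H)+\omega(1)$, then a.a.s.\ $H\cup R(n,p)$ is Hamiltonian.
\end{enumerate}
In particular, if the threshold for $H$ is $\omega(1/n)$, then $\log(1/q_H)/n$ is a sharp threshold for $H$.
\end{theorem}

Only a rough estimate of $q_H$ is needed to apply this. For example, let $H$ be a graph made of disjoint copies of $K_r$, with $r\ge2$ fixed. Some path cover avoids $Z$ exactly when each clique has at least two vertices outside $Z$. Hence $q_H=\Theta(n^{-1/(r-1)})$, and the sharp threshold is $\log n/((r-1)n)$.

\subsection{Hosts with a given minimum degree}

Let $h(H)$ be the least number of edges whose addition makes $H$ Hamiltonian. For non-Hamiltonian $H$, this is the least number of paths in a path cover. Let $\cH(d,h)$ be the class of all graphs, or of all digraphs, with $\delta(H)\ge d$ and $h(H)\le h$. If $\delta(H)\ge d$ and $d<n/2$, then $h(H)\le n-2d$ (see Section~\ref{sec:di}), so the next theorem covers all values of $h$. We set $\kappa=1$ for digraphs and $\kappa=2$ for graphs.

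\begin{theorem}\label{thm:dh}
Let $d\ge1$ and $1\le h\le n-2d$. The threshold for $\cH(d,h)$ is
\[
p^*(d,h)\coloneqq
\begin{cases}
h/d^2&\text{if }h\le d^2/n,\\
1/n&\text{if }d^2/n\le h\le d,\\
\log(\mathrm{e}h/d)/n&\text{if }h\ge d.
\end{cases}
\]
If $h=\omega(n/d)$ and $h=o(d^2/n)$, then the sharp threshold is $\kappa h/d^2$. If $h=\omega(d)$, then the sharp threshold is $\log(h/d)/n$.
\end{theorem}

For graphs, the case $h=n-2d$ gives the known $d$-thresholds. These are due to Bohman, Frieze and Martin~\cite{BFM} and, for $d=n/2-o(n)$, to Espuny D\'iaz and Razafindravola~\cite{EDR}. The same case gives the sharp $d$-thresholds for Hamiltonicity found in~\cite{EDR} and, for $d=o(n)$, by Ma and Yan~\cite{MY}, who improved on Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk~\cite{HMMMP}.

Dense hosts have thresholds of order $O(1/n)$, about which Theorem~\ref{thm:main} says little. For each of them, random edges turn out to be as efficient as optimally chosen ones, up to a constant factor. Sample edges independently and uniformly at random, and let $\tau(H)$ be the number of samples needed to make $H$ Hamiltonian.

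\begin{theorem}\label{thm:dense}
For every $\alpha>0$ there is a constant $C$ such that every host with $\delta(H)\ge\alpha n$ satisfies
\[
h(H)\le\EE[\tau(H)]\le Ch(H)\qquad\text{and}\qquad\Var(\tau(H))\le Ch(H).
\]
In particular, such a host has a sharp threshold whenever $h(H)=\omega(1)$.
\end{theorem}

\subsection{Directed graphs}

Ghouila-Houri~\cite{GH} proved that digraphs with $\delta(H)\ge n/2$ are Hamiltonian. Espuny D\'iaz and Razafindravola~\cite[Conjecture~3.3 of arXiv:2410.14447]{EDR} conjectured that the $d$-threshold for digraphs is $\eta/n^2$ when $d=n/2-\eta$ and $1/2\le\eta=o(n)$. We confirm this, and we find the sharp $d$-threshold in all ranges of $d$ with $\eta=\omega(1)$. For $\lambda>0$, let $x$ be the smallest positive root of $x=\exp(-\lambda\mathrm{e}^{-\lambda x})$, and put
\[
m(\lambda)\coloneqq2-x-(1+\lambda x)\mathrm{e}^{-\lambda x}.
\]

\begin{theorem}\label{thm:di}
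Let $d=n/2-\eta\ge1$, where $\eta\ge1/2$. The following hold for digraphs.
\begin{enumerate}[label=$(\alph*)$]
\item If $\eta=o(n)$, then the $d$-threshold is $\eta/n^2$. If also $\eta=\omega(1)$, then the sharp $d$-threshold is $8\eta/n^2$.
\item If $d=(\alpha+o(1))n$ with $\alpha\in(0,1/2)$, then the sharp $d$-threshold is $c_\alpha/n$, where $c_\alpha$ is the unique solution $c$ of $(1-\alpha)\,m((1-\alpha)c)=1-2\alpha$.
\item If $d=o(n)$, then the sharp $d$-threshold is $\log(n/d)/n$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

For digraphs of linear minimum semidegree, the order $1/n$ of the $d$-threshold was found in~\cite{BFM}. See~\cite{KKS} for another proof, and~\cite{ABKPT,KS26} for arbitrary orientations and rainbow versions. Hosts with small independence number or large toughness were studied by Aigner-Horev, Hefetz and Krivelevich~\cite{AHK}. We do not know of an earlier result which locates the threshold for unrestricted hosts. Friedgut's criterion for sharpness~\cite{Fri} concerns properties that are invariant under permuting the vertices, and this symmetry is lost once a host is fixed.

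Our proofs borrow several ideas. Anastos and Frieze~\cite{AF} found long cycles in sparse random graphs by covering the poorly connected vertices with paths whose endpoints are well connected. Related methods give estimates for $h(G(n,p))$ \cite{AK,AA}. The main step towards Theorem~\ref{thm:main} adapts the one-coordinate-at-a-time comparison of McDiarmid~\cite{McD}. For $p=o(1/n)$, we wait for useful random edges one by one, as in~\cite{EDR}. In doing so we first build a cycle factor and then merge its cycles, which is the usual strategy in random digraphs~\cite{Fr88}.

\section{Proofs}

We regard a graph as a digraph in which each edge gives two opposite arcs. For $n\ge3$, this does not affect Hamiltonicity. Random digraphs are allowed to have loops, which is also harmless.

We first record how $\pi_H$ behaves away from $q_H$, following Bollob\'as and Thomason~\cite{BT}. A union of $k$ independent random sets of density $q$ has density at most $kq$, and a cover which avoids the union avoids each set. So $\pi_H(kq)\le\pi_H(q)^k$ whenever $kq\le1$, and therefore
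\begin{equation}\label{eq:BT}
\pi_H(q)=1-o(1)\ \text{ if }q=o(q_H),\qquad \pi_H(q)=o(1)\ \text{ if }q=\omega(q_H).
\end{equation}
Moreover, $\pi_H(q)\ge\PP[Z=\varnothing]\ge1-2nq$, so $q_H\ge1/(4n)$.

We start with the $(0)$-statements of Theorems~\ref{thm:main} and~\ref{thm:dh}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(0)$]
We may assume that $\eps<1$ and $np=(1-\eps)\log(1/q_H)$. Say that a random arc $uv$ touches $u^{\rm out}$ and $v^{\rm in}$, and let $Y$ be the set of untouched slots. If $H\cup R(n,p)$ has a Hamilton cycle, then deleting its arcs outside $H$ leaves a path cover which avoids $Y$.

Each slot is untouched with probability $(1+o(1))q_H^{1-\eps}$, and $nq_H^{1-\eps}\ge q_H^{-\eps}/4\to\infty$. By the usual second moment calculation for isolated vertices, a.a.s.\ $Y$ contains at least $nq_H^{1-\eps}/2$ slots of each type. Given these numbers, $Y$ is uniformly distributed. (For digraphs, this is because the two types of slots can be permuted independently.) We can thus couple $Y$ with a binomial set $Z$ of density $q=q_H^{1-\eps}/4$ so that a.a.s.\ $Z\subseteq Y$. The probability of Hamiltonicity is then at most $\pi_H(q)+o(1)$, which is $o(1)$ by~\eqref{eq:BT}.
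\end{proof}

\begin{proof}[Proof of the $(0)$-statements of Theorem~\ref{thm:dh}]
Split $V$ into sets $A$ and $B$ with $|A|=d$. Let $H$ consist of all arcs between $A$ and $B$, in both directions, and of a path $P$ with $n-2d-h$ edges inside $B$. Then $H[B]$ has $d+h$ components, so $\delta(H)\ge d$ and $h(H)=h$. By passing to subsequences, we may assume that $h=\omega(d)$ or $h=O(d)$.

Suppose that $h=\omega(d)$. In a cover which avoids $Z$, each isolated vertex $v$ of $H[B]$ with $v^{\rm out}\in Z$ is followed by a vertex of $A$. Hence $\pi_H(q)\le\PP[\Bin(d+h-1,q)\le d]$. This gives $q_H\le10d/h$, and Theorem~\ref{thm:main}~$(0)$ yields both the coarse and the sharp statement.

Suppose now that $h=O(d)$, and ignore orientations. A Hamilton cycle induces on $B$ a linear forest $F$ with at least $n-2d=e(P)+h$ edges. At each vertex, pair off as many edges of $F\setminus P$ with edges of $P\setminus F$ as possible. This splits $F\triangle P$ into alternating trails, at least $h$ of which begin and finish with an edge of $F\setminus P$. The endpoints of these trails lie in the set $S$ of vertices of $B$ whose degree in $P$ is less than $2$, and $|S|\le d+h+1$. All edges of $F\setminus P$ are random. The expected number of such trails with exactly $k$ random edges is at most $|S|^2(2n)^{k-1}(2p)^k$.

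If $p=o(p^*(d,h))$, then $np=o(1)$ and $d^2p=o(h)$. The sum of these expectations is then $o(h)$, and Markov's inequality applies. In the sharp case we have $h\to\infty$, $h=o(d^2/n)$ and $p\le(1-\eps)\kappa h/d^2$. Again $np=o(1)$, so a.a.s.\ there are $o(h)$ trails with $k\ge2$. The number of random edges inside $S$ is binomial with mean at most $(1-\eps+o(1))h$. So a.a.s.\ there are fewer than $h$ trails in total.
\end{proof}

For the $(1)$-statements we use a Poisson model. Copies of each possible edge arrive according to independent Poisson processes of rate $1$, and $R_t$ consists of the edges which have arrived by time $t$. We may assume that $R_t\subseteq R(n,t)$. The union of independent copies of $R_s$ and $R_t$ is distributed as $R_{s+t}$.

\subsection{Arbitrary hosts}

Theorem~\ref{thm:main}~$(1)$ follows from a comparison between the random edges and the random set $Z$.

\begin{proposition}\label{prop:compare}
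For every $\eps\in(0,1/10)$ there is $c_0$ such that, for all $c\ge c_0$ and all non-Hamiltonian hosts $H$,
\[
\PP[H\cup R_{(1+3\eps)c/n}\text{ is Hamiltonian}]\ge\pi_H\bigl(\mathrm{e}^{-(1-3\eps)c}\bigr)-o(1),
\]
where the error term is uniform in $c$ and $H$.
\end{proposition}

The idea is as follows. If every endpoint of a path cover had a few random neighbours among the other endpoints, then a theorem of Cooper and Frieze would join the paths into a Hamilton cycle. One would like to let $Z$ be the set of slots without such neighbours, and then take a cover which avoids $Z$. This is circular, since the set of endpoints depends on the cover. We get around the problem with an idealised model, in which $Z$ is drawn first, the cover is chosen next, and the random neighbours are drawn last. We then show that making one slot real cannot reduce the probability of success.

\begin{lemma}[Cooper and Frieze~\cite{CF}]\label{lem:CF}
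Let each of $N$ vertices choose two out-neighbours and two in-neighbours, independently and uniformly at random. The resulting digraph is Hamiltonian with probability tending to $1$ as $N\to\infty$.
\end{lemma}

Three independent uniform samples from the $N$ vertices include two distinct vertices other than the chooser, except with probability at most $8/N^2$. So the lemma also holds if each vertex takes three such samples in each direction. We need a version in which the samples come from a subset.

\begin{lemma}\label{lem:join}
Let $F$ be a path cover, and let $U$ be a set of at least $n/2$ vertices which form trivial paths of $F$. Give each end of $F$ three out-neighbours and each start of $F$ three in-neighbours, all sampled independently and uniformly from $U$. Then a.a.s.\ the union of $F$, these arcs and an independent copy of $R_{24/n}$ is Hamiltonian.
\end{lemma}

\begin{proof}
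Let $N$ be the number of paths. From $R_{24/n}$ we can extract independent Poisson lists, one of out-neighbours and one of in-neighbours for each vertex, in which every vertex appears $\Po(6/n)$ times.

Consider three independent uniform samples from the $N$ starts. The number of them outside $U$ has distribution $\Bin(3,1-|U|/N)$. This is stochastically dominated by $\Po(3\log(N/|U|))$, and hence by $\Po(6(N-|U|)/n)$. The latter is the distribution of the number of starts outside $U$ in the list of a given end. Using these entries together with the given samples from $U$, we can provide each end with three independent uniform starts as out-neighbours. In the same way, each start gets three independent uniform ends as in-neighbours. The couplings for different lists are independent. Now contract each path to a vertex and apply Lemma~\ref{lem:CF}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
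Fix $\beta\in(0,\eps)$ with $(4\beta)^{\eps/2}\le\mathrm{e}^{-2}$, let $c_0$ be large, and set $q\coloneqq\mathrm{e}^{-(1-3\eps)c}$. We use independent copies of $R_{2\eps c/n}$, $R_{c/n}$ and $R'\coloneqq R_{24/n}$.

\smallskip\noindent\emph{Step 1: an independent list for each slot.}
A \emph{list} is a sequence of vertices. An entry $w$ in the list of $v^{\rm out}$ stands for the arc $vw$, and an entry $w$ in the list of $v^{\rm in}$ stands for $wv$. Generate $R_{2\eps c/n}$ by giving each slot a list of $\Po(\eps c)$ independent uniform vertices. Call a vertex \emph{rich} if each of its slots gets at least $L\coloneqq\lceil\eps c/2\rceil$ entries, and \emph{poor} otherwise. Vertices are poor independently, with probability at most $2\mathrm{e}^{-\eps c/8}\le\beta/2$. So a.a.s.\ at most $\beta n$ vertices are poor. Condition on lengths of the lists for which this holds.

For a slot $\sigma$ of a rich vertex, let $\Lambda_\sigma$ consist of the first $L$ entries of its list. For a slot $\sigma$ of a poor vertex, let $\Lambda_\sigma$ list the arcs of $R_{c/n}$ which join $\sigma$ to rich vertices, with multiplicity and in random order. No pair of $R_{c/n}$ is examined for two different slots, so the lists $\Lambda_\sigma$ are independent. They have the following property.
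\begin{itemize}
\item[$(\ast)$] Let $U$ be a set of at least $(1-2\beta)n$ rich vertices. With probability at least $1-q$, the list $\Lambda_\sigma$ has at least six entries in $U$. Given this, the first six of them are independent and uniform in $U$.
\end{itemize}
Indeed, for a poor vertex the failure probability is at most $\PP[\Po((1-2\beta)c)\le5]\le q$. For a rich vertex it is at most $2^L(2\beta)^{L-5}\le(2\beta)^{-5}\mathrm{e}^{-2c}\le q$.

\smallskip\noindent\emph{Step 2: the interpolation.}
For a path cover $F$ of $H$, let $U(F)$ be the set of rich vertices which form trivial paths of $F$. Call $F$ \emph{admissible} if $|U(F)|\ge(1-2\beta)n$. For instance, the cover with no arcs is admissible. An \emph{ideal list} for $F$ consists of six independent uniform vertices of $U(F)$.

Label the slots $1,\dots,M$, and let $Z$ be an independent binomial set of slots of density $q$. For $0\le i\le M$ and admissible $F$, define $g_i(F)$ as follows. If $F$ uses a slot $j>i$ which lies in $Z$, then $g_i(F)\coloneqq0$. Otherwise, give each slot $j>i$ used by $F$ a fresh ideal list for $F$. Let $g_i(F)$ be the probability, over these ideal lists and $R'$, that
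\[
H\cup R'\cup\Lambda_1\cup\dots\cup\Lambda_i\cup(\text{the ideal lists})
\]
is Hamiltonian. Thus $g_i(F)$ is a function of $\Lambda_1,\dots,\Lambda_i$ and $Z\cap\{i+1,\dots,M\}$. Set
\[
\Phi_i\coloneqq\EE\Bigl[\max_{F\text{ admissible}}g_i(F)\Bigr].
\]

We claim that $\Phi_i\ge\Phi_{i-1}$. Fix $\Lambda_1,\dots,\Lambda_{i-1}$ and $Z\cap\{i+1,\dots,M\}$. Let $a$ and $b$ be the values of $\max_Fg_{i-1}(F)$ when $i\notin Z$ and when $i\in Z$, respectively, and let $F_a$ and $F_b$ attain them. Then $a\ge b$, and the conditional expectation of $\max_Fg_{i-1}(F)$ is $(1-q)a+qb$.

Either $b=0$ or $F_b$ does not use slot $i$. In both cases $g_i(F_b)\ge b$, whatever $\Lambda_i$ is. Let $\mathcal E$ be the event that $\Lambda_i$ has at least six entries in $U(F_a)$. By $(\ast)$, we have $\PP[\mathcal E]\ge1-q$, and given $\mathcal E$ the list $\Lambda_i$ contains an ideal list for $F_a$. Hence $\EE[g_i(F_a)\mid\mathcal E]\ge a$. Choosing $F_a$ when $\mathcal E$ holds and $F_b$ otherwise, we see that the conditional expectation of $\max_Fg_i(F)$ is at least
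\[
\PP[\mathcal E]\,a+(1-\PP[\mathcal E])\,b\ge(1-q)a+qb.
\]
This proves the claim.

\smallskip\noindent\emph{Step 3: the two extremes.}
The number $\Phi_M$ is the probability that $H$, $R'$ and the real lists form a Hamiltonian digraph. All these random arcs belong to $R_{(1+3\eps)c/n}$, as $24\le\eps c$. It remains to show that $\Phi_0\ge\pi_H(q)-o(1)$.

With probability at least $\pi_H(q)-o(1)$, we have $|Z|\le\beta n/3$ and some path cover avoids $Z$. Delete from this cover every arc $uv$ with $u^{\rm out},v^{\rm in}\notin Z$. The resulting cover $F$ still avoids $Z$, and at most $3|Z|\le\beta n$ vertices lie on its nontrivial paths. So $F$ is admissible. Take the first three entries of the ideal list of each end as out-neighbours, and the last three entries of the ideal list of each start as in-neighbours. Lemma~\ref{lem:join} now gives $g_0(F)=1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(1)$]
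Choose $\eps'\in(0,1/10)$ with $(1+\eps)(1-3\eps')\ge1+3\eps'$, and let $c\coloneqq np/(1+3\eps')$. Then $c\to\infty$ and $\mathrm{e}^{-(1-3\eps')c}=o(q_H)$. The result follows from Proposition~\ref{prop:compare} and~\eqref{eq:BT}.

For the last sentence of the theorem, note that by~$(1)$ a threshold of order $\omega(1/n)$ forces $q_H=o(1)$.
\end{proof}

\subsection{Hosts with a given minimum degree}

In the range $h\ge d^2/n$, we only need to bound~$q_H$.

\begin{lemma}\label{lem:q}
There is $\gamma>0$ such that $q_H\ge\gamma d/(d+h)$ for all non-Hamiltonian $H\in\cH(d,h)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a small constant, and let $Z$ have density $q=\gamma d/(d+h)$. Call a vertex \emph{bad} if it has a slot in $Z$. Vertices are bad independently, with probability at most $2q$. Let $Q$ be a Hamilton cycle of the complete digraph on $V$ with at most $h$ arcs outside $H$, and call these arcs \emph{missing}. Let $X$ be the set of bad vertices which lie on missing arcs. Then $\EE[|X|]\le4qh\le4\gamma d$.

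For each vertex $v$, fix $d$ out-neighbours and $d$ in-neighbours in $H$. Let $B(v)$ be the set of vertices other than $v$ which are equal to one of these or next to one of them on $Q$. As $|B(v)|\le6d$, the probability that $B(v)$ has more than $d/20$ bad vertices is at most $(240\mathrm{e}\gamma)^{d/20}\le\mathrm{e}^{-d}$. This event is independent of whether $v$ is bad. Hence, with probability at least $1-80\gamma-4\gamma d\mathrm{e}^{-d}>1/2$, we have $|X|\le d/20$ and no $v\in X$ has more than $d/20$ bad vertices in $B(v)$. It suffices to find a cover which avoids $Z$ when this happens.

For each missing arc with a bad tail $v$, choose an out-neighbour of $v$. For each missing arc with a bad head $v$, choose an in-neighbour of $v$. We require that the chosen vertices are distinct, and that neither they nor their neighbours on $Q$ are bad. If there is anything to choose, then $d\ge20$, and at each step at most $3(d/20+1)+d/10<d$ candidates are excluded. So the choice is possible.

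Move each chosen vertex from its place on $Q$ to the place directly after, respectively before, the corresponding $v$. No bad vertex and no neighbour on $Q$ of a bad vertex is moved, and vertices are inserted only into missing arcs. Therefore all arcs of the new cycle at bad vertices belong to $H$. Deleting its arcs outside $H$ leaves a path cover with no bad endpoint.
\end{proof}

In the range $h\le d^2/n$ we need a different argument. Let $T$ be the first time $t$ at which $H\cup R_t$ is Hamiltonian.

\begin{proposition}\label{prop:time}
For every $\gamma\in(0,1)$ there is $C$ such that the following holds for all $H\in\cH(d,h)$. We have $T\le T_1+T_2$, where $T_1$ is stochastically dominated by a sum of $h$ independent exponential variables of rate $(1-\gamma)d^2/\kappa$, and $\EE[T_2]\le C\min\{h,n/d\}/d^2$.
\end{proposition}

The proof has two stages. We first remove the paths of a path cover one at a time, at the price of creating a few long cycles. We then merge the cycles. Call a spanning subdigraph an \emph{$\ell$-cover} if its components are paths and cycles with at least $\ell$ vertices on each cycle. We write $x^-$ and $x^+$ for the predecessor and successor of $x$ in the cover under consideration. We repeatedly use that, among any $k$ ordered pairs, the next one arrives at rate at least $k/\kappa$.

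\begin{lemma}\label{lem:close}
Let $\delta(H)\ge d\ge5\ell\ge10$, and let $F$ be an $\ell$-cover of $H$ with at least one path. There are at least $d^2-5\ell d$ pairs $e$ such that $H+e$ has an $\ell$-cover with one path fewer than $F$ and at most three more cycles.
\end{lemma}

\begin{proof}
Let $P$ be a path of $F$, with start $s$ and end $t$. Let $X$ be the set of out-neighbours of $t$ which are not among the last $\ell$ vertices of $P$. Let $Y$ be the set of in-neighbours of $s$ which are not among the first $\ell$ vertices of $P$. If some $x\in X$ is a start, then $F+tx$ is a suitable cover, so every pair $e$ works. The same is true if some $y\in Y$ is an end. Assume that neither case occurs.

There are at least $(d-\ell)(d-3\ell-1)\ge d^2-5\ell d$ pairs $(x,y)\in X\times Y$ at distance more than $\ell$ in the underlying graph of $F$. For each of them, put
\[
F'\coloneqq F-x^-x-yy^++tx+ys+x^-y^+.
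\]
All in- and outdegrees in $F'$ are at most $1$. It has one more arc than $F$, and hence one path fewer. Each new cycle contains one of the three new arcs, so there are at most three of them.

Suppose that a new cycle contains $tx$. From $x$, it follows $F$ until it reaches $t$, $y$ or $x^-$. This segment has at least $\ell$ vertices, by the definition of $X$, by the choice of $(x,y)$, or because it covers a cycle of $F$, respectively. A new cycle through $ys$ is handled symmetrically. Any other new cycle follows $F$ from $y^+$ to $x^-$, and has at least $\ell$ vertices by the choice of $(x,y)$. So $F'$ is an $\ell$-cover of $H+x^-y^+$. Distinct pairs $(x,y)$ give distinct pairs $(x^-,y^+)$.
\end{proof}

To merge cycles we use the crossing lemma~\cite{ACNS}, in the following form~\cite{AZ}: every drawing of a simple graph with $N$ vertices and $k\ge4N$ edges has at least $k^3/(64N^2)$ crossings.

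\begin{lemma}\label{lem:merge}
Let $\delta(H)\ge d\ge40$ and $\ell\le d$. Suppose that $H$ has an $\ell$-cover $F$ with no paths and at least two cycles. After expected time $O(1/(\ell d))$, the digraph $H\cup R_t$ has a cycle whose vertex set is the union of those of two cycles of $F$.
\end{lemma}

\begin{proof}
If $ab\in H$ joins two different cycles, then the arrival of $b^-a^+$ lets us merge them, by replacing $aa^+$ and $b^-b$ with $ab$ and $b^-a^+$. We may therefore assume that there are fewer than $\ell d/2$ such arcs. Then each cycle $C$ of $F$, with $N\ge\ell$ vertices say, spans at least $Nd/2$ arcs of $H$.

Draw $C$ as a circle. For each arc $ab$ of $H[V(C)]$ which is not on $C$, draw the chord joining the midpoints of $aa^+$ and $b^-b$. A chord arises from at most two arcs, and we fix one of them. There are at least $(Nd/2-N)/2\ge Nd/5$ chords. Call a chord \emph{heavy} if it crosses at least $d^2/3200$ others. By the crossing lemma, any set of $k\ge Nd/10$ chords includes one which crosses at least $k^2/(32N^2)\ge d^2/3200$ others. So at least $Nd/10$ chords are heavy.

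Let $ab$ be the arc of a heavy chord. Replacing $aa^+$ and $b^-b$ with $ab$ splits $C$ into a cycle and a path from $a^+$ to $b^-$. If $xy$ is the arc of a crossing chord, then one of $xx^+$ and $y^-y$ lies on this cycle and the other lies on this path. Once $y^-x^+$ arrives, we can replace these two arcs with $xy$ and $y^-x^+$. The result is a path from $a^+$ to $b^-$ which spans $V(C)$.

Thus, within time $9600\kappa/d^2$, each heavy chord yields such a path with probability at least $1-\mathrm{e}^{-3}$. By Markov's inequality, with probability at least $3/4$, half of them or more do so. In that case there are at least $Nd/20$ pairs $(u,v)$ for which some path from $u$ to $v$ spans $V(C)$. These pairs form a bipartite graph on $2N$ vertices, with a side of starts and a side of ends. It has a nonempty subgraph $\Pi(C)$ of minimum degree at least $d/40$.

Take two cycles $C_1$ and $C_2$ of $F$. By repeating the above if necessary, we obtain both $\Pi(C_1)$ and $\Pi(C_2)$ in expected time $O(1/d^2)$. Now wait for an arc $v_1u_2$ from an end in $\Pi(C_1)$ to a start in $\Pi(C_2)$. Then wait for an arc $v_2u_1$ with $(u_1,v_1)\in\Pi(C_1)$ and $(u_2,v_2)\in\Pi(C_2)$. Each time, at least $(d/40)^2$ pairs are suitable. The two arcs and the two corresponding paths form the desired cycle.
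\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
We may assume that $H$ is not Hamiltonian. If $d<40/\gamma$, take $T_1=0$ and wait for $h$ specific edges which complete a Hamilton cycle. This takes expected time at most $h$, which is within the bound for large $C$.

Otherwise, let $\ell\coloneqq\lceil\gamma d/10\rceil$, so that $2\le\ell\le\gamma d/5$. Start from a path cover with at most $h$ paths. Apply Lemma~\ref{lem:close} repeatedly to the current digraph $H\cup R_t$, each time waiting for one of the at least $(1-\gamma)d^2$ pairs it provides. Let $T_1$ be the time at which no paths remain. The cover then has at most $\min\{3h,n/\ell\}$ cycles. Merge them using Lemma~\ref{lem:merge}, and let $T_2$ be the time this takes.
\end{proof}

\begin{proof}[Proof of the $(1)$-statements of Theorem~\ref{thm:dh}]
Proposition~\ref{prop:time} gives $\EE[T]=O(h/d^2)$, so $p=\omega(h/d^2)$ suffices by Markov's inequality. If $h=\omega(n/d)$, then $h\to\infty$. For each fixed $\gamma$, a.a.s.\ we then have $T_1\le(1+o(1))\kappa h/((1-\gamma)d^2)$ and $T_2=o(h/d^2)$. Taking $\gamma$ small gives the first sharp statement.

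By Lemma~\ref{lem:q}, we have $\log(1/q_H)\le\log(1+h/d)+O(1)$. Theorem~\ref{thm:main}~$(1)$ now gives the other two ranges and the second sharp statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $\tau=\tau(H)$. Clearly $\tau\ge h(H)$. We may view $\tau$ as the number of arrivals, other than loops, up to time $T$. By Wald's identity and Proposition~\ref{prop:time}, we have $\EE[\tau]\le n^2\EE[T]=O(h(H))$. Here and below the implied constants depend only on $\alpha$.

In particular, for any host $H'\supseteq H$ with $h(H')\le1$, a bounded number of samples succeeds with probability at least $1/2$. Repeating this shows that $\EE[\tau(H')^2]=O(1)$.

Let $\tau^{(i)}$ be the value of $\tau$ after the $i$-th sample is replaced with an independent one. If $\tau<i$, then $\tau^{(i)}=\tau$. Otherwise, after $\tau$ steps the modified digraph lacks at most one edge of a Hamilton cycle, and the later samples are fresh. Hence $\EE[(\tau^{(i)}-\tau)_+^2]=O(\PP[\tau\ge i])$. Apply the Efron--Stein inequality \cite[Theorem~3.1]{BLM} to $\min\{\tau,k\}$ and let $k\to\infty$. This gives
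\[
\Var(\tau)\le\sum_{i\ge1}\EE\bigl[(\tau^{(i)}-\tau)_+^2\bigr]=O(\EE[\tau])=O(h(H)).
\]
If $h(H)\to\infty$, then a.a.s.\ $\tau=(1+o(1))\EE[\tau]$ by Chebyshev's inequality. The number of arrivals by time $t$ is concentrated once its mean tends to infinity, so the threshold is sharp.
\end{proof}

\subsection{Directed graphs}\label{sec:di}

Let $\delta(H)\ge d$ with $d<n/2$. Add $n-2d$ new vertices, joined in both directions to all others. The new digraph has $2(n-d)$ vertices and minimum semidegree at least $n-d$, so it is Hamiltonian~\cite{GH}. Removing the new vertices shows that $h(H)\le n-2d$. Parts $(a)$ and $(c)$ of Theorem~\ref{thm:di} are thus the case $h=n-2d=2\eta$ of Theorem~\ref{thm:dh}.

For part $(b)$, we use the bipartite form of the formula of Karp and Sipser~\cite{KS81}.

\begin{lemma}[Bordenave, Lelarge and Salez~{\cite[Theorems~2 and~3]{BLS}}]\label{lem:KS}
Fix $\lambda>0$. A.a.s.\ a largest matching in the binomial random bipartite graph with parts of size $N$ and edge probability $\lambda/N$ has $(m(\lambda)+o(1))N$ edges.
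\end{lemma}

It follows that $m$ is continuous and tends to $0$ and $1$ at the two ends of $(0,\infty)$. It is also strictly increasing, because a maximum matching misses linearly many vertices on each side, and sprinkled edges match a positive proportion of them. Hence $c_\alpha$ exists and is unique.

\begin{proof}[Proof of Theorem~\ref{thm:di}~$(b)$]
Let $p=c/n$ with $c$ fixed, and let $R=D(n,p)$. By a \emph{matching} we mean a set of arcs with distinct tails and distinct heads.

For the $(0)$-statement, let $H$ be the complete bipartite digraph with parts of size $d$ and $n-d$. A Hamilton cycle contains a matching of size at least $n-2d$ inside the larger part. If $c<c_\alpha$, then by Lemma~\ref{lem:KS} a.a.s.\ $R$ has no such matching.

Now let $c>c_\alpha$ and $\delta(H)\ge d$, and fix $\beta>0$. For each vertex $v$, fix sets $S_v$ and $T_v$ of size $n-d$ which contain all vertices that are not in-neighbours, respectively not out-neighbours, of $v$ in $H$. Let $H'$ keep each arc of $H$ independently with probability $\log n/n$. A.a.s.\ the following hold.
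\begin{enumerate}[label=(\roman*)]
\item For all $u,v\in V$, there is a matching of size $n-2d$ in $R$ from $S_v$ to $T_u$.
\item Whenever $H$ has at least $\beta^2n^2$ arcs from a set $S$ to a set $T$, one of them lies in $H'$.
\item The digraph $H'\cup R$ has $o(n)$ cycles of length at most $\sqrt{\log n}$.
\end{enumerate}
Indeed, by Lemma~\ref{lem:KS} and Azuma's inequality, (i) fails for a given pair with probability $\mathrm{e}^{-\Omega(n)}$. Part (ii) follows from a union bound over $4^n$ pairs of sets. For (iii), the expected number of cycles of length $k$ is at most $(2\log n)^k$.

Suppose that $H'\cup R$ has no arc from $S$ to $T$. We claim that $|S|+|T|\le n+2\beta n$. We may assume that $|S|,|T|>\beta n$. By (ii), some $v\in T$ has fewer than $\beta n$ in-neighbours in $S$, and some $u\in S$ has fewer than $\beta n$ out-neighbours in $T$. So $|S\setminus S_v|<\beta n$ and $|T\setminus T_u|<\beta n$. Each arc of the matching in (i) has its tail outside $S$ or its head outside $T$. Hence
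\[
|S\cap S_v|+|T\cap T_u|\le2(n-d)-(n-2d)=n,
\]
and the claim follows.

By K\H{o}nig's theorem, $H'\cup R$ has a matching of size at least $n-2\beta n$. It forms at most $2\beta n$ paths and, by (iii), $o(n)$ cycles. As $\beta$ was arbitrary, a.a.s.\ $h(H\cup R)=o(n)$. By Proposition~\ref{prop:time}, a further perturbation of density $o(1/n)$ a.a.s.\ creates a Hamilton cycle.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:dh} gives the sharp threshold in only part of its range. For the host used in its $(0)$-statement, the task is essentially to find $h$ disjoint paths between two sets of size $d+h$ in a random digraph. A branching process heuristic for this task suggests the following formula, which agrees with both sharp thresholds that we proved.

\begin{conjecture}
Suppose that $h=\omega(1)$ and $\min\{d,h\}=o(n)$. For digraphs, the sharp threshold for $\cH(d,h)$ is
\[
\frac{(d+h)\log(1+h/d)}{d^2+hn}.
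\]
\end{conjecture}

Theorem~\ref{thm:main} bounds the width of the transition by $o(\log(1/q_H)/n)+O(1/n)$. For the empty host the true width is $\Theta(1/n)$, and we know of no host for which it is larger.

\begin{conjecture}
For every $\eps>0$ there is $C$ such that the following holds for all hosts $H$ and all $p$. If $H\cup R(n,p)$ is Hamiltonian with probability at least $\eps$, then $H\cup R(n,\min\{1,p+C/n\})$ is Hamiltonian with probability at least $1-\eps$.
\end{conjecture}

When the threshold is $O(1/n)$, we have determined its order for an individual host only if that host is dense. It would be interesting to find a parameter which plays the role of $q_H$ for sparse hosts in this range.

Finally, the interpolation in Proposition~\ref{prop:compare} uses little about Hamilton cycles beyond Lemma~\ref{lem:CF}. One may hope for similar descriptions of the threshold for arbitrary hosts in the case of bounded degree spanning trees, or of other orientations of a Hamilton cycle.

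\begin{thebibliography}{99}

\bibitem{AZ} M.~Aigner and G.~M.~Ziegler, \emph{Proofs from THE BOOK}, 6th ed., Springer, 2018.

\bibitem{AHK} E.~Aigner-Horev, D.~Hefetz and M.~Krivelevich, Cycle lengths in randomly perturbed graphs, \emph{Random Structures Algorithms} 63 (2023), 867--884.

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi, Crossing-free subgraphs, \emph{Ann. Discrete Math.} 12 (1982), 9--12.

\bibitem{AA} Y.~Alon and M.~Anastos, The completion numbers of Hamiltonicity and pancyclicity in random graphs, arXiv:2304.03710.

\bibitem{AK} Y.~Alon and M.~Krivelevich, Hamilton completion and the path cover number of sparse random graphs, arXiv:2210.11770.

\bibitem{AF} M.~Anastos and A.~Frieze, A scaling limit for the length of the longest cycle in a sparse random graph, \emph{J. Combin. Theory Ser. B} 148 (2021), 184--208.

\bibitem{ABKPT} I.~Araujo, J.~Balogh, R.~A.~Krueger, S.~Piga and A.~Treglown, On oriented cycles in randomly perturbed digraphs, \emph{Combin. Probab. Comput.} 33 (2024), 157--178.

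\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} 22 (2003), 33--42.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Threshold functions, \emph{Combinatorica} 7 (1987), 35--38.

\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez, Matchings on infinite graphs, \emph{Probab. Theory Related Fields} 157 (2013), 183--208.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CF} C.~Cooper and A.~Frieze, Hamilton cycles in random graphs and directed graphs, \emph{Random Structures Algorithms} 16 (2000), 369--401.

\bibitem{EDR} A.~Espuny D\'iaz and R.~V.~Razafindravola, How many random edges make an almost-Dirac graph Hamiltonian?, \emph{Electron. J. Combin.} 32(4) (2025), Paper 4.47.

\bibitem{Fri} E.~Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem, \emph{J. Amer. Math. Soc.} 12 (1999), 1017--1054.

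\bibitem{Fr88} A.~Frieze, An algorithm for finding Hamilton cycles in random directed graphs, \emph{J. Algorithms} 9 (1988), 181--204.

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{HMMMP} M.~Hahn-Klimroth, G.~S.~Maesaka, Y.~Mogge, S.~Mohr and O.~Parczyk, Random perturbation of sparse graphs, \emph{Electron. J. Combin.} 28(2) (2021), Paper 2.26.

\bibitem{KS81} R.~M.~Karp and M.~Sipser, Maximum matchings in sparse random graphs, \emph{Proc. 22nd FOCS} (1981), 364--375.

\bibitem{Kor} A.~D.~Korshunov, Solution of a problem of Erd\H{o}s and R\'enyi on Hamiltonian cycles in nonoriented graphs, \emph{Soviet Math. Dokl.} 17 (1976), 760--764.

\bibitem{KKS} M.~Krivelevich, M.~Kwan and B.~Sudakov, Cycles and matchings in randomly perturbed digraphs and hypergraphs, \emph{Combin. Probab. Comput.} 25 (2016), 909--927.

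\bibitem{KS26} R.~A.~Krueger and D.~Staudinger, Universality for rainbow oriented cycles in perturbed digraphs, arXiv:2605.31398.

\bibitem{MY} G.~Ma and Z.~Yan, Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs, arXiv:2605.29553.

\bibitem{McD} C.~McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
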